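\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\bf C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ep}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\word}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\title{Spiked instantons and the vertex algebra at the corner:\\ a short proof}
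\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rap\v{c}\'ak, Soibelman, Yang and Zhao: the vertex algebra $\W_{r_1,r_2,r_3}$ acts on the localized critical cohomology of the moduli space of spiked instantons, and the geometric action of the affine Yangian of $\mathfrak{gl}(1)$ factors through it. We identify the cohomology with a Fock space by induction on the number of framing vectors. The inductive step comes down to an identity in two variables. No coproducts, hyperbolic localization or stable envelopes are used, and the case of ordinary instantons is not assumed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivations from mathematics}

The cohomology of the Hilbert schemes of points on $\C^2$ is the Fock space of one free boson \cite{Nak}. Schiffmann and Vasserot \cite{SV} and Maulik and Okounkov \cite{MO} extended this to instantons of rank $r$, where the $\W$-algebra of $\mathfrak{gl}(r)$ appears. Rap\v{c}\'ak, Soibelman, Yang and Zhao \cite{RSYZ} found a three-dimensional version. There the instantons live on the three coordinate planes of $\C^3$, cohomology has coefficients in vanishing cycles, and the algebra is the vertex algebra at the corner $\W_{r_1,r_2,r_3}$ of \cite{GR}.

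The main difficulty is to write the geometric operators in terms of $r_1+r_2+r_3$ free bosons. In \cite{RSYZ} this takes two coproducts on the double of the Cohomological Hall algebra (COHA) of \cite{KS}. The second one comes from hyperbolic restriction. It is computed by means of $R$-matrices and dimensional reduction, which lead back to the theorems of \cite{SV,MO}. Cao, Okounkov, Zhou and Zhou \cite{COZZ1,COZZ2} have since developed stable envelopes for critical loci, and recover this coproduct within a general theory. For ordinary instantons, a $K$-theoretic analogue of the free field description is derived in \cite{BCS} from matrix elements of the Mukad\'e operator.

Our approach is to remove one framing vector. Let $V$ be the cohomology, and $V'$ the cohomology with one framing vector fewer. In the fixed point basis there is an explicit embedding $V'\to V$. The creation operators of the diagonal Heisenberg algebra turn out to generate $V$ freely from $V'$, and this supplies the missing boson. To recognize the geometric operators one has to know how the Virasoro creation operators act on $V'$. These are generated by the first two, so the computation takes place in degrees one and two. In degree two it is the identity $(x+y)^2=4xy+(x-y)^2$.

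The proof takes three things from the literature: formal properties of vanishing cycles, the ADHM description of the Hilbert scheme, and two classical formulas for Jack polynomials.

\begin{rmk}
Several ingredients are not new, although we prove them here. Fixed point formulas for ordinary instantons are in \cite{SV,T}. Matrix coefficients of shuffle elements are studied in \cite{FT,Neg1}. The use of the rank one module to test relations, and the Heisenberg and Virasoro generators built from commutators, come from \cite{SV}; see also \cite{KMZ,Neg2}. The cubic operator (\ref{eq:H}) is due to Lehn \cite{L} in rank one, and appears in \cite{MO,SV} for one plane and in \cite{RSYZ} for several. Currents commuting with our screening charges are constructed in \cite{LS,PR}. Embedding rank $r-1$ into rank $r$ is a device familiar from \cite{MO}. What appears to be new is the induction of \S\S~\ref{subsec:remove}--\ref{subsec:iso}.
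\end{rmk}

\subsection{Motivations from physics}

Spiked instantons \cite{Nek} describe $D0$-branes bound to intersecting stacks of $D4$-branes, and the theorem extends the AGT correspondence \cite{AGT} to three such stacks. Each $D4$-brane is expected to contribute one free boson. The induction below follows this picture by adding the branes one at a time, with the same computation for all three planes. No physical argument enters the proofs.

\subsection{Contents of the paper}

In \S~\ref{sec:quiver} we describe the moduli spaces. In \S~\ref{sec:main} we state the theorem and divide its proof into four steps, which occupy \S\S~\ref{sec:fixed}--\ref{sec:W}. The Appendix contains a local computation of a sign.

\section{Framed quiver and its stable representations}\label{sec:quiver}

\subsection{Framed quiver}

Let $r=r_1+r_2+r_3$. Fix a sequence $c(1),\dots,c(r)$ in which $k\in\{1,2,3\}$ occurs $r_k$ times. (The decreasing order is used in \cite{RSYZ}; any order will do.) A representation of dimension $n$ consists of endomorphisms $B_1,B_2,B_3$ of $\C^n$, vectors $I_a$ and covectors $J_a$, $1\le a\le r$. The potential is
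\[
w=\tr B_3[B_1,B_2]+\sum_a J_aB_{c(a)}I_a .
\]
A representation is {\it stable} if the $I_a$ generate $\C^n$ under the $B_k$. Stable representations modulo $\GL_n$ form a smooth quasi-projective variety $\fM(n)$, with a tautological bundle $\calV$ of rank $n$.

Let $T=\{t\in(\C^*)^3: t_1t_2t_3=1\}\times(\C^*)^r$. Denote its coordinate characters by $q_k,\calE_a$ and their weights by $\hbar_k,\mu_a$, so that $\hbar_1+\hbar_2+\hbar_3=0$. It acts on $\fM(n)$, preserving $w$, in such a way that
\[
B_k:\calV\to q_k\calV,\qquad I_a:\calE_a\to\calV,\qquad J_a:\calV\to q_{c(a)}^{-1}\calE_a
\]
are equivariant. We put
\[
K=\C(\hbar_1,\hbar_2,\mu_1,\dots,\mu_r),\qquad \sigma=\hbar_1\hbar_2\hbar_3,\qquad \ep_a=\hbar_{c(a)},\qquad \kappa_a=-\sigma/\ep_a,
\]
and write $\hbar_a',\hbar_a''$ for the two $\hbar_k$ other than $\ep_a$. A bar over a variety or a map means passage to $T$-fixed loci.

\subsection{Critical fixed points}

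Let $\lambda$ be an $r$-tuple of partitions. We identify the box in row $i\ge0$ and column $j\ge0$ of the $a$-th partition with
\[
\mu_a-i\hbar_a'-j\hbar_a''\in K.
\]
Distinct boxes give distinct elements of $K$. Let $A(\lambda)$ and $R(\lambda)$ be the sets of addable and removable boxes. Of two addable boxes of one partition, the lower lies strictly to the left. Hence
\begin{equation}\label{eq:apart}
x-y\notin\{0,\pm\hbar_1,\pm\hbar_2,\pm\hbar_3\}\qquad\text{for distinct }x,y\in A(\lambda).
\end{equation}
The boxes of $\lambda$ form a weight basis of a $T$-fixed stable representation, also denoted by $\lambda$. In it $I_a$ is the box $\mu_a$ (zero if the $a$-th partition is empty) and $J_a=0$. On the $a$-th partition $B_{c(a)}=0$, while each other $B_k$ sends $x$ to $x-\hbar_k$, or to zero if that box is absent.

\begin{lmm}\label{lem:crit}
The critical points of $w$ on $\overline{\fM(n)}$ are the $\lambda$ with $n$ boxes. They are nondegenerate, and $w(\lambda)=0$.
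\end{lmm}
{\it Proof.} The critical scheme of an invariant function on a fixed locus is the fixed part of its critical scheme. Points fixed by $(\C^*)^r$ are direct sums of representations with one framing vector, and $w$ is additive. So we may assume $r=1$, say $c(1)=3$. The equations $[B_3,B_1]=[B_3,B_2]=0$ and $B_3I=0$, together with stability, force $B_3=0$ over any base ring. The only remaining equation is $[B_1,B_2]+IJ=0$. Its stable solutions form the Hilbert scheme of $\C^2$, which is smooth and whose fixed points are the partitions \cite[Chapters 1, 2, 5]{Nak}. The fixed scheme of a smooth variety is reduced, and a reduced isolated critical point is nondegenerate. $\blacksquare$

\subsection{A correspondence}

Let $C$ parametrize a point of $\fM(n+1)$ together with a line $\calL$ which is preserved by all $B_k$ and killed by all $J_a$. Dividing by $\calL$ and forgetting $\calL$ give maps
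\[
\fM(n)\xleftarrow{\ \pi\ }C\xrightarrow{\ \eta\ }\fM(n+1).
\]
The map $\eta$ is projective, and $w\pi=w\eta$ because the matrices are block triangular.

On $C$ we write $\calV$ for the quotient, of rank $n$. Fix the quotient and the eigenvalues $(s_k)\in\C^3$ of the $B_k$ on $\calL$. Extensions are then classified by the cokernel of
\[
\Hom(\calV,\calL)\to\Hom(\calV,\calL)^3\oplus\calL^r,\qquad \xi\mapsto\big(\xi(B_k-s_k),\ \xi I_a\big).
\]
This map is injective by stability, and an extension is stable exactly when it does not split. So $C$ is a projective bundle over $\fM(n)\times\C^3$. In particular $\pi$ and $\bar\pi$ are smooth, and $\bar\pi$ is proper because $T$ fixes only the origin of $\C^3$. Counting matrix blocks gives the relative tangent class of $\pi$ and the normal class of $\eta$. With $Q=q_1+q_2+q_3$,
\begin{equation}\label{eq:TN}
T_\pi=(Q-1)(1+\calV^*\calL)+\sum_a\calE_a^*\calL,\qquad
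N_\eta=(Q-1)\calL^*\calV+\sum_a q_{c(a)}^{-1}\calL^*\calE_a .
\end{equation}

\section{Reminders and main result}\label{sec:main}

\subsection{Reminder on the critical cohomology}\label{subsec:crit}

Let $X$ be a smooth quasi-projective $T$-variety with an invariant function $w$. Let $\varphi_w=R\Gamma_{\{\mathrm{Re}\,w\ge0\}}(-)|_{w=0}$ be the vanishing cycle functor, and put $H_T(X,w)=H_T^*(X,\varphi_w\C_X)$. By Verdier duality this is, up to a shift, the group $H_{c,T}(X,\varphi_w)^\vee$ of \cite{RSYZ}. We use the following standard facts; see \cite[\S~8.6]{KaSc}, \cite[\S~2]{D} and \cite{Mas}.

\begin{enumerate}
\item[(a)] $H_T(X,w)$ is a module over $H_T^*(X)$. An equivariant map $\tau:Y\to X$ of smooth varieties gives a pullback $\tau^*:H_T(X,w)\to H_T(Y,w\tau)$ and, if it is proper, a pushforward $\tau_*$. These come from maps of sheaves, so they are local on $X$ and respect supports. They are functorial and satisfy base change in transverse squares.

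\item[(b)] The complex $\varphi_w\C_X$ is supported on the critical locus. Its stalk at a nondegenerate critical point of value $0$ is one-dimensional. There is a Thom--Sebastiani isomorphism for sums of functions of separate variables, compatible with (a).

\item[(c)] Restriction gives an isomorphism $H_T(X,w)\otimes_{H_T^*(\mathrm{pt})}K\cong H(\bar X,w)\otimes_\C K$. It turns $\tau^*$ into $\bar\tau^*$, and $\tau_*$ into $\bar\tau_*\circ\eu'(\tau^*TX-TY)$. Here $\eu'$ is the Euler class of the part of nonzero weight. The last formula defines $\tau_*$ over $K$ whenever $\bar\tau$ is proper.
\end{enumerate}

Fact (c) is the localization theorem, with its usual proof. The cone of $\C_X\to\C_{\bar X}$ has endomorphism ring $H_T^*(X\setminus\bar X)$, which is torsion, so the linear functor $H_T^*(X,\varphi_w(-))$ takes it to a torsion module. The formula for $\tau_*$ follows from the self-intersection formula.

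\subsection{Nakajima-type operators}

The space in question is
\[
V=\bigoplus_{n\ge0}H_T(\fM(n),w)\otimes_{H_T^*(\mathrm{pt})}K .
\]
This is the space $V_{r_1,r_2,r_3}$ of \cite{RSYZ} with scalars extended to $K$, which is the setting of their theorem (see \S\S~8.1 and 10.4 there). Let $\ket\emptyset$ be the class of the point $\fM(0)$. Put
\[
\zeta(z)=\frac{(z-\hbar_1)(z-\hbar_2)(z-\hbar_3)}{z},\qquad \phi_z(x)=\frac{\zeta(z-x)}{\zeta(x-z)} .
\]
Following \cite[\S\S~6.2, 6.5, 7.3]{RSYZ}, define operators on $V$ by
\[
e_j=\eta_*\,c_1(\calL)^j\,\pi^*,\qquad f_j=(-1)^r\pi_*\,c_1(\calL)^j\,\eta^*,\qquad H=c_1(\calV),
\]
\begin{equation}\label{eq:psi}
\psi(z)=1-\sigma\sum_{j\ge0}\psi_jz^{-j-1}=\prod_a\frac{z-\mu_a+\ep_a}{z-\mu_a}\ \prod_x\phi_z(x),
\end{equation}
where $x$ runs over the Chern roots of $\calV$. The sign in $f_j$ is a normalization. The $e_j$ are the operators by which the generators of the spherical COHA act. The algebra $\mathbf{SH}^{\vec c}$ of \cite[\S~8.1]{RSYZ} acts through the $e_j$, the $f_j$, the power sums of the Chern roots of $\calV$, and scalars.

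\subsection{Definition of $\W_{r_1,r_2,r_3}$}

Consider $r$ free bosons with modes $b^a_n$ and relations
\[
[b^a_m,b^{a'}_n]=m\,\kappa_a^{-1}\delta_{a,a'}\delta_{m+n,0}.
\]
Their vertex algebra is the polynomial ring $K[b^a_{-n}:n>0]$. For each $a<r$ choose $h\in\{\hbar_1,\hbar_2,\hbar_3\}\setminus\{\ep_a,\ep_{a+1}\}$, and define the screening charge
\begin{equation}\label{eq:screen}
S_a=\Res_{z=0}\ \exp\Big(\sum_{n>0}\frac{\beta_{-n}}{n}z^n\Big)\exp\Big(-\sum_{n>0}\frac{\beta_n}{n}z^{-n}\Big),\qquad
\beta=\frac{\kappa_{a+1}b^{a+1}-\kappa_ab^a}{h}.
\end{equation}
We have left out the shift of the highest weight, which does not affect the kernel. For instance, $\beta=\hbar_2b^a-\hbar_3b^{a+1}$ if $(c(a),c(a+1))=(3,2)$, and one may take $\beta=\hbar_1(b^a-b^{a+1})$ if $c(a)=c(a+1)=3$. Our proof applies to every choice of $h$.

\begin{defn}[{\cite{BFM,LS,PR}, \cite[\S~9.2]{RSYZ}}]
$\W_{r_1,r_2,r_3}$ is the vertex subalgebra $\bigcap_a\ker S_a$.
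\end{defn}

The bosons, and therefore $\W_{r_1,r_2,r_3}$, act on the Fock space $\F=K[p^a_l:1\le a\le r,\ l>0]$, graded by $\deg p^a_l=l$. With $\partial^a_l=\partial/\partial p^a_l$, the action is
\[
b^a_{-l}=p^a_l,\qquad \kappa_ab^a_l=l\,\partial^a_l,\qquad \kappa_ab^a_0=\mu_a+\ep_1+\dots+\ep_{a-1}.
\]
Put $\rho_a=\ep_1+\dots+\ep_{a-1}+\ep_a/2$, and consider the elements $W_1=\sum_ab^a_{-1}$ and
\begin{align*}
W_3={}&\sum_a\Big(\frac{\kappa_a^2}{6}(b^a_{-1})^3+\frac{\kappa_a\rho_a}{2}\,b^a_{-2}b^a_{-1}+\Big(\frac{\rho_a^2}{2}+\frac{\ep_a^2}{24}\Big)b^a_{-3}\Big)\\
&+\frac\sigma4\sum_{a<a'}\big(b^a_{-2}b^{a'}_{-1}-b^a_{-1}b^{a'}_{-2}\big).
\end{align*}
The corresponding fields are written $W_s(z)=\sum_nW_{s,n}z^{-n-s}$.

\subsection{Main result}

The following statement contains Theorems 4.3.1 and 10.0.1 of \cite{RSYZ}.

\begin{thm}\label{thm:main}
For all $r_1,r_2,r_3\ge0$, the space $V$ is an irreducible module over $\W_{r_1,r_2,r_3}$. More precisely:
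\begin{enumerate}
\item $W_1$ and $W_3$ belong to $\W_{r_1,r_2,r_3}$. There is a unique graded isomorphism $\F\cong V$ taking $1$ to $\ket\emptyset$ under which
\begin{equation}\label{eq:main}
e_0=W_{1,-1},\qquad f_0=-W_{1,1},\qquad H=W_{3,0}-\frac\sigma2\sum_{l>0}l\,W_{1,-l}W_{1,l}-\gamma ,
\end{equation}
where $\gamma\in K$ is the eigenvalue of $W_{3,0}$ on $1$.
\item The operators $e_j,f_j,\psi_j$ satisfy the relations of the affine Yangian of $\mathfrak{gl}(1)$. They lie in the algebra generated by the three operators (\ref{eq:main}), and so do all characteristic classes of $\calV$. Thus the actions of the affine Yangian and of $\mathbf{SH}^{\vec c}$ factor through $\W_{r_1,r_2,r_3}$.
\end{enumerate}
\end{thm}

As in \cite{SV,RSYZ}, ``factor through'' refers to the completed algebra of modes: the sum in (\ref{eq:main}) is infinite, but finite on every vector. The proof has four steps.

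Step 1: We compute $e_j$ and $f_j$ in the fixed point basis (\S~\ref{sec:fixed}). No geometry is used after this.

Step 2: We show that a relation among the $e_j$ which holds for $r=1$ holds for every $r$ (\S~\ref{sec:shuffle}).

Step 3: We construct the isomorphism $\F\cong V$ by induction on $r$ (\S~\ref{sec:free}).

Step 4: We check that the screening charges kill $W_1$ and $W_3$, and compute $W_{3,0}$ (\S~\ref{sec:W}).

\begin{rmk}
On the way to this theorem, \cite{RSYZ} also construct an action of the whole COHA and interpret a coproduct geometrically. We neither use nor reprove those results.
\end{rmk}

\section{Action in the fixed point basis}\label{sec:fixed}

\subsection{Two lemmas on partitions}

Let $\psi_\lambda(z)$ be the product in (\ref{eq:psi}) with $x$ running over the boxes of $\lambda$.

\begin{lmm}\label{lem:poles}
The poles of $\psi_\lambda$ are simple, and they are exactly the boxes in $A(\lambda)\cup R(\lambda)$.
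\end{lmm}
{\it Proof.} Since the $\mu_a$ are independent, we may take $r=1$. Write divisors in the group ring of $(K,+)$, and let $u=[-\hbar']$, $v=[-\hbar'']$, so that $uv=[\ep]$. The divisor of $\psi_\lambda$ is
\[
\big([-\ep]-1\big)\Big([\mu]-(1-u)(1-v)\sum_{x\in\lambda}[x]\Big).
\]
By inclusion--exclusion in each $2\times2$ square, the second factor is $\sum_{A(\lambda)}[x]-\sum_{R(\lambda)}[x+\ep]$. So the divisor is
\[
\sum_{x\in A(\lambda)}\big([x-\ep]-[x]\big)+\sum_{x\in R(\lambda)}\big([x+\ep]-[x]\big).
\]
Nothing cancels, because these boxes lie on distinct diagonals and a shift by $\ep$ preserves each diagonal. $\blacksquare$

\medskip
For $z\ne0$, let $\zeta^*(z)=\zeta(z)$ if this is nonzero, and $\zeta^*(z)=1$ otherwise. For $x\in A(\lambda)$ define nonzero scalars
\[
E(\lambda,x)=\prod_{y\in\lambda}\zeta^*(x-y),\qquad F(\lambda,x)=\frac{\Res_{z=x}\psi_\lambda}{\sigma E(\lambda,x)} .
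\]
By (\ref{eq:apart}), for distinct $x,y\in A(\lambda)$,
\begin{equation}\label{eq:EF}
E(\lambda+y,x)=\zeta(x-y)E(\lambda,x),\qquad F(\lambda+x,y)=F(\lambda,y)/\zeta(x-y).
\end{equation}
Hence both $M=E$ and $M=F$ satisfy the {\it exchange relation}
\begin{equation}\label{eq:exch}
\frac{M(\lambda,y)\,M(\lambda+y,x)}{M(\lambda,x)\,M(\lambda+x,y)}=\frac{\zeta(x-y)}{\zeta(y-x)} .
\end{equation}

\begin{lmm}\label{lem:rigid}
If nonzero scalars $M(\lambda,x)$ satisfy (\ref{eq:exch}), then $M(\lambda,x)=E(\lambda,x)\,d_{\lambda+x}/d_\lambda$ for some $d_\lambda\in K^*$ with $d_\emptyset=1$.
\end{lmm}
{\it Proof.} Use this formula to define $d_\nu$ by induction, choosing $x\in R(\nu)$. Two choices $x,y$ give the same value, by (\ref{eq:exch}) for $\lambda=\nu-x-y$. $\blacksquare$

\subsection{Matrix coefficients}

The fixed loci $\overline{\fM(n)}$ can have positive dimension, and this contributes a sign.

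\begin{lmm}\label{lem:sign}
Let $X\xleftarrow{\pi}Y\xrightarrow{\eta}X'$ be maps of germs of complex manifolds, where $\pi$ is a submersion with fibres of dimension $m$ and $\eta$ is an embedding of codimension $m$. Let $w,w'$ be functions on $X,X'$ with nondegenerate critical points of value $0$ at the base points, and suppose that $w\pi=w'\eta$. Then $(\pi_*\eta^*)(\eta_*\pi^*)=(-1)^m$ on the stalk of $\varphi_w\C_X$.
\end{lmm}
Here $\pi_*$ is applied to classes supported at the base point. The proof is in Appendix~\ref{app}.

\begin{prp}\label{prop:basis}
The space $V$ has a basis $\ket\lambda$ on which the Chern roots of $\calV$ specialize to the boxes of $\lambda$, and in which $e_j=e(z^j)$, $f_j=f(z^j)$, where
\begin{equation}\label{eq:ef}
\begin{aligned}
e(g)\ket\lambda&=\sum_{x\in A(\lambda)}g(x)E(\lambda,x)\ket{\lambda+x},\\
f(g)\ket\lambda&=\sum_{x\in R(\lambda)}g(x)F(\lambda-x,x)\ket{\lambda-x}.
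\end{aligned}
\end{equation}
\end{prp}
{\it Proof.} By Lemma~\ref{lem:crit} and \S~\ref{subsec:crit}, $V$ is a direct sum of lines $V_\lambda$ supported at the points $\lambda$. Characteristic classes act on $V_\lambda$ by their values at $\lambda$.

Let $C_x\subset\bar C$ be the open and closed part where $\calL$ has weight $x$. Let $\bar e_x=\bar\eta_*\bar\pi^*$ and $\bar f_x=\bar\pi_*\bar\eta^*$ be the operators given by $C_x$. The fibre of $C_x$ over a critical point $\nu\in\overline{\fM(n+1)}$ is the projective space of the weight $x$ part of $\bigcap_k\ker B_k$. This is a reduced point $o$ if $x\in R(\nu)$, and is empty otherwise. In the first case $\bar\pi(o)=\lambda:=\nu-x$, and the proper map $\bar\eta|_{C_x}$ is a closed embedding over a neighbourhood of $\nu$.

The $V_\nu$-component of a pushforward by $\bar\eta$ depends only on a neighbourhood of the fibre over $\nu$, and $\bar\eta^*V_\nu$ is supported on that fibre. So the only components of $e_j$ and $f_j$ are between lines $V_\lambda$ and $V_{\lambda+x}$, and they can be computed in a small ball around $o$. By (c) they are
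\begin{equation}\label{eq:comp}
x^j\,\eu'(N_\eta|_o)\ \bar e_x\qquad\text{and}\qquad(-1)^rx^j\,\eu'(T_\pi|_o)^{-1}\ \bar f_x .
\end{equation}

Take the Euler classes of $T_\pi+1$ and $N_\eta$ at $o$, but with the weight of $\calL$ replaced by a variable $z$. By (\ref{eq:TN}) they are
\[
\mathsf t(z)=\sigma\prod_{y\in\lambda}\zeta(y-z)\prod_a(z-\mu_a),\qquad
\mathsf n(z)=(-1)^r\prod_{y\in\lambda}\zeta(z-y)\prod_a(z-\mu_a+\ep_a).
\]
A weight which vanishes at $z=x$ appears as $z-x$ in $\mathsf t$ and as $x-z$ in $\mathsf n$. Let $m'$ be the fibre dimension of $\bar\pi$ and $m$ the codimension of $\bar\eta$ at $o$. The leading terms at $z=x$ are then
\[
\mathsf t(z)\sim(z-x)^{m'+1}\eu'(T_\pi|_o),\qquad \mathsf n(z)\sim(x-z)^m\eu'(N_\eta|_o).
\]
Now $\mathsf n/\mathsf t=(-1)^r\psi_\lambda/\sigma$ has a simple pole at $x$. Therefore $m=m'$ and
\[
\eu'(N_\eta|_o)/\eu'(T_\pi|_o)=(-1)^{m+r}\sigma^{-1}\Res_{z=x}\psi_\lambda .
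\]
By Lemma~\ref{lem:sign}, $\bar f_x\bar e_x=(-1)^m$ on $V_\lambda$. So for $j=0$ the composite of the two maps (\ref{eq:comp}) is $\sigma^{-1}\Res_{z=x}\psi_\lambda=E(\lambda,x)F(\lambda,x)$. In particular both maps are nonzero.

By Lemma~\ref{lem:rigid}, it remains to check (\ref{eq:exch}) for the coefficients of $e_0$. Let $x,y\in A(\lambda)$ be distinct. Replacing $\lambda$ by $\lambda+y$ multiplies $\mathsf n(z)$ by $\zeta(z-y)$, and hence $\eu'(N_\eta|_o)$ by $\zeta(x-y)$. So we need $\bar e_x\bar e_y=\bar e_y\bar e_x$. By base change, $\bar e_x\bar e_y$ is given by the variety of $T$-fixed stable representations with a graded flag $\calL\subset\calL_2$, preserved by the $B_k$ and killed by the $J_a$, in which $\calL$ and $\calL_2/\calL$ are lines of weights $x$ and $y$. By (\ref{eq:apart}), $\calL_2$ is the sum of its two weight lines and all $B_k$ vanish on it. So this correspondence is symmetric in $x$ and $y$. $\blacksquare$

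\begin{cor}\label{cor:ef}
We have $[e_i,f_j]=\psi_{i+j}$. The operators $\psi_0=-\sigma^{-1}\sum_a\ep_a$ and $\psi_1$ are scalars.
\end{cor}
{\it Proof.} The off-diagonal entries of the commutator vanish by (\ref{eq:EF}). Since $\phi_z(x)\to-1$ as $z\to x$, the residues of $\psi_{\lambda-x}$ and $\psi_\lambda$ at $x\in R(\lambda)$ are opposite. By Lemma~\ref{lem:poles}, the diagonal entry at $\lambda$ is therefore $-\sigma^{-1}$ times the sum of all finite residues of $z^{i+j}\psi_\lambda(z)$. This is the eigenvalue of $\psi_{i+j}$. The second claim follows from
\begin{equation}\label{eq:log}
\log\phi_z(x)=-2\sigma(z-x)^{-3}+O\big((z-x)^{-5}\big),\qquad z\to\infty. \quad\blacksquare
\end{equation}

From now on we use only the formulas (\ref{eq:ef}). They make sense for any rational function $g$ which is regular at all boxes.

\section{The shuffle algebra and its action}\label{sec:shuffle}

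\subsection{Symbols of words}

For $G=g_1(z_1)\cdots g_n(z_n)$, with all $g_i$ regular at all boxes, put
\[
e\word G=e(g_1)\cdots e(g_n),\qquad \Sh G=\sum_{\tau\in\mathfrak S_n}\tau\Big(G\prod_{i<j}\zeta(z_i-z_j)\Big),
\]
and extend both by linearity. We call $\Sh G$ the {\it symbol}. It is the product of the $g_i$ in the shuffle algebra.

\begin{lmm}\label{lem:shuffle}
If $\Sh G=0$, then $e\word G=0$. If $r\ge1$, the converse holds.
\end{lmm}
{\it Proof.} Let $\nu\supset\lambda$ differ by $n$ boxes. Read an ordering $x_1,\dots,x_n$ of $\nu\setminus\lambda$ as adding $x_n$ first and $x_1$ last. Call it admissible if every stage is a tuple of partitions. The coefficient of $\ket\nu$ in $e\word G\ket\lambda$ is a nonzero multiple of
\begin{equation}\label{eq:adm}
\sum_{\text{admissible}}G(x_1,\dots,x_n)\prod_{i<j}\zeta^*(x_i-x_j).
\end{equation}

Draw an arrow $x\to y$ between boxes of $\nu\setminus\lambda$ when $\zeta(x-y)=0$. Arrows stay within one partition and are horizontal, vertical or diagonal:
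\[
(i,j)\to(i,j+1),\qquad (i,j)\to(i+1,j),\qquad (i+1,j+1)\to(i,j).
\]
Given an ordering, call $x\to y$ {\it late} if $x$ is added after $y$. An ordering is admissible exactly when no horizontal or vertical arrow is late.

Evaluate $\Sh G$ at the boxes, after adding $i\delta$ to each box of row $i$, where $\delta$ is a variable. An ordering with a late horizontal arrow contributes zero. The term of any other ordering vanishes at $\delta=0$ to order at least the number of its late arrows.

Consider such an ordering, and two adjacent rows with $k+1\ge1$ common columns. The arrows between them form a zigzag of $k+1$ vertical arrows alternating with $k$ diagonal ones. Two consecutive arrows of the zigzag form an oriented triangle with a horizontal arrow, so one of the two is late. Hence at least $k$ arrows of the zigzag are late, with equality only when the late ones are the diagonal ones. This happens exactly when no vertical arrow is late.

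Let $d$ be the total number of diagonal arrows. We have shown that only admissible orderings contribute to the coefficient of $\delta^d$, and that they all have the same $d$ vanishing factors, each with a simple zero. So this coefficient is a nonzero multiple of (\ref{eq:adm}). This proves the first claim.

For the converse, take the boxes $(0,j_1),\dots,(n-1,j_n)$ of the first partition, with $j_1>\dots>j_n\ge0$. They are the removable boxes of some $\nu$, and there are no arrows between them. So (\ref{eq:adm}) is the value of $\Sh G$ at these boxes. Such tuples are Zariski dense in $K^n$. $\blacksquare$

\section{Free field realization}\label{sec:free}

\subsection{Operators on the Fock space}

Define operators on $\F$ by $e_0=\sum_ap^a_1$, $f_0=\sigma^{-1}\sum_a\ep_a\partial^a_1$, and
\begin{equation}\label{eq:H}
\begin{aligned}
H={}&\frac12\sum_a\sum_{k,l>0}\Big(kl\,p^a_{k+l}\partial^a_k\partial^a_l+\kappa_a(k+l)\,p^a_kp^a_l\partial^a_{k+l}\Big)\\
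&+\sum_a\sum_{l>0}\Big(\mu_a+\frac{l-1}{2}\ep_a\Big)l\,p^a_l\partial^a_l+\sum_{a<a'}\ep_a\sum_{l>0}l^2\,p^{a'}_l\partial^a_l .
\end{aligned}
\end{equation}
On both $\F$ and $V$, define recursively
\[
P_1=e_0,\qquad L_l=\tfrac1l[H,P_l],\qquad P_{l+1}=\tfrac1l[L_1,P_l]\qquad(l\ge1).
\]
On $\F$ this gives $P_l=\sum_ap^a_l$ and
\begin{equation}\label{eq:L}
L_l=\sum_a\Big(\sum_{k>0}k\,p^a_{k+l}\partial^a_k+\frac{\kappa_a}{2}\sum_{0<k<l}p^a_kp^a_{l-k}+\big(\mu_a-\tfrac12\ep_a+l\rho_a\big)p^a_l\Big).
\end{equation}
These are the usual Heisenberg and Virasoro creation operators. Directly from the formulas,
\begin{equation}\label{eq:HV}
[P_l,P_m]=0,\qquad[L_l,P_m]=mP_{l+m},\qquad[L_1,L_l]=(l-1)L_{l+1}.
\end{equation}

\subsection{One boson}

Let $\mathsf p_l$ be the power sums, $\mathsf d_l=\partial/\partial\mathsf p_l$, and $\mathsf P_\lambda$ the monic Jack symmetric functions with parameter $\alpha$. We use two classical facts; see \cite[Theorems 3.1, 6.1]{St} and \cite[Chapter VI, \S\S~4, 6, 10]{Mac}.

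\begin{enumerate}
\item[(J1)] $\mathsf P_\lambda$ is an eigenvector, with eigenvalue $\sum_{(i,j)\in\lambda}(\alpha j-i)$, of the Laplace--Beltrami operator
\[
\Box=\frac12\sum_{k,l>0}\big(\alpha kl\,\mathsf p_{k+l}\mathsf d_k\mathsf d_l+(k+l)\mathsf p_k\mathsf p_l\mathsf d_{k+l}\big)+\frac{\alpha-1}{2}\sum_{l>0}l(l-1)\mathsf p_l\mathsf d_l .
\]
\item[(J2)] $\mathsf p_1\mathsf P_\lambda=\sum_{x\in A(\lambda)}M(\lambda,x)\mathsf P_{\lambda+x}$, where for $x$ in row $j$
\[
M(\lambda,x)=\prod_{i<j}\chi\big(\alpha(\lambda_i-\lambda_j)+j-i\big),\qquad \chi(d)=\frac{(d-1)(d+1-\alpha)}{d(d-\alpha)} .
\]
\end{enumerate}

\begin{prp}\label{prop:HV}
The relations (\ref{eq:HV}) hold on $V$, for every $r$.
\end{prp}
{\it Proof.} Let $r=1$ first. Put $\alpha=-\hbar''/\hbar'$ and $p_l=(-\hbar'')^{l-1}\mathsf p_l$. Then (\ref{eq:H}) becomes $H=\mu\deg+\hbar'\Box$. By (J1), the eigenvalue of $H$ on $\mathsf P_\lambda$ is the sum of the boxes of $\lambda$.

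Let $y,x\in A(\lambda)$ lie in rows $i<j$, and put $d=\alpha(\lambda_i-\lambda_j)+j-i=(y-x)/\hbar'$. For the coefficients (J2), the left side of (\ref{eq:exch}) is
\[
\frac{\chi(d+\alpha)}{\chi(d)}=\frac{(d+1)(d-\alpha)(d+\alpha-1)}{(d-1)(d+\alpha)(d-\alpha+1)}=\frac{\zeta(x-y)}{\zeta(y-x)} .
\]
By Lemma~\ref{lem:rigid}, a rescaling of the $\mathsf P_\lambda$ identifies $\F$ with $V$ compatibly with $e_0$ and $H$. So (\ref{eq:HV}) holds on $V$ when $r=1$.

For any $r$ we have $[H,e\word G]=e\word{(z_1+\dots+z_n)G}$. So each relation in (\ref{eq:HV}) has the form $e\word G=0$, for a polynomial $G$ which does not depend on the framing. By Lemma~\ref{lem:shuffle}, the case $r=1$ gives $\Sh G=0$, and this gives the relation for every $r$. $\blacksquare$

\subsection{Removing a framing vector}\label{subsec:remove}

Let $r\ge1$, and write $\mu,\ep,\kappa$ for $\mu_1,\ep_1,\kappa_1$. A prime will mark the spaces and operators defined, over the same field $K$, by the indices $2,\dots,r$. Let $\iota:\F'\to\F$ be the inclusion. Define $\iota:V'\to V$ by
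\[
\iota\ket\lambda=\prod_{x\in\lambda}g(x)\ \ket{\emptyset,\lambda},\qquad g(z)=\frac{z-\mu}{z-\mu+\ep}.
\]
For a linear map $X$ from a primed space to the unprimed one, write $D_lX=P_lX-XP_l'$.

\begin{prp}\label{prop:key}
Both maps $\iota$ satisfy $H\iota=\iota H'$, $f_0\iota=\iota f_0'$, and
\begin{align}
L_1\iota-\iota L_1'-\mu D_1\iota&=\ep\,\iota P_1',\label{eq:one}\\
L_2\iota-\iota L_2'-(\mu+\tfrac12\ep)D_2\iota&=2\ep\,\iota P_2'+\tfrac12\kappa\,D_1D_1\iota .\label{eq:two}
\end{align}
\end{prp}
{\it Proof.} On $\F$ we have $D_l\iota=p^1_l\iota$ and $D_1D_1\iota=(p^1_1)^2\iota$. Since $\partial^1_l\iota=0$ and $\rho_a=\rho'_a+\ep$ for $a\ge2$, the four identities are read off from the definitions and (\ref{eq:L}).

On $V$ the first identity is clear. The second holds because $F((\emptyset,\lambda),x)=F'(\lambda,x)/g(x)$. The function $g$ is regular at all boxes and vanishes at $\mu$, the only box which can be added to the empty first partition. Therefore
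\[
\iota\,e'\word G=e\word{g(z_1)\cdots g(z_n)G}\,\iota .
\]
So every term of (\ref{eq:one}) and (\ref{eq:two}) has the form $e\word G\iota$, and by Lemma~\ref{lem:shuffle} it suffices to compare symbols. For (\ref{eq:one}) the comparison is $(z-\mu)(1-g)=\ep g$.

For (\ref{eq:two}), put $x=z_1-\mu$, $y=z_2-\mu$, $g_i=g(z_i)$ and $\Pi=(x+\ep)(y+\ep)$. We have
\[
\zeta(z)=z^2-\kappa-\ep^2+\kappa\ep/z .
\]
Hence $P_2=e\word{z_1-z_2}$ has symbol $2\kappa\ep$, and $L_2$ has symbol $\kappa\ep(z_1+z_2)$. Also $D_1D_1\iota=e\word G\iota$ with
\[
G=1-2g_2+g_1g_2=\frac{\ep^2+\ep(x-y)}{\Pi},\qquad \Sh G=\frac{2\ep^2\big((x-y)^2-\ep^2\big)}{\Pi}.
\]
Finally $g_1g_2=xy/\Pi$ and $1-g_1g_2=\ep(x+y+\ep)/\Pi$. The left side of (\ref{eq:two}) has symbol $(1-g_1g_2)\,\kappa\ep(x+y-\ep)$, and the right side has symbol $4\kappa\ep^2g_1g_2+\frac12\kappa\Sh G$. After division by $\kappa\ep^2/\Pi$, their equality reads
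\[
(x+y)^2-\ep^2=4xy+(x-y)^2-\ep^2.\quad\blacksquare
\]

\subsection{The isomorphism}\label{subsec:iso}

\begin{thm}\label{thm:iso}
There is a unique graded isomorphism $\Phi:\F\to V$ with $\Phi(1)=\ket\emptyset$ which intertwines $e_0$, $f_0$ and $H$.
\end{thm}
{\it Proof.} For $r=0$ both spaces are $K$ and the operators vanish. Suppose that $\Phi':\F'\to V'$ has been constructed. It intertwines all $P_l'$ and $L_l'$, since they are built from $e_0'$ and $H'$. The ring $\F$ is a polynomial ring over $\F'$ in the elements $\sum_ap^a_l$, and the $P_l$ commute on $V$ by Proposition~\ref{prop:HV}. So we can define a graded map by
\[
\Phi\big(P_{l_1}\cdots P_{l_k}\,\iota v\big)=P_{l_1}\cdots P_{l_k}\,\iota\,\Phi'v,\qquad v\in\F' .
\]
It intertwines all $P_l$, in particular $e_0$. Consequently, $\Phi$ intertwines an operator $X$ as soon as it does so on $\iota\F'$ and intertwines every commutator $[X,P_l]$. We apply this three times.

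For $X=L_1$ and $X=L_2$, use (\ref{eq:one}), (\ref{eq:two}) and the second relation in (\ref{eq:HV}). By the third relation, $\Phi$ then intertwines all $L_l$.

For $X=H$, use $H\iota=\iota H'$ and $[H,P_l]=lL_l$.

For $X=f_0$, use $f_0\iota=\iota f_0'$ and $[f_0,P_l]=\delta_{l,1}\,\sigma^{-1}\sum_a\ep_a$. The last formula is clear on $\F$. On $V$ it follows from Corollary~\ref{cor:ef}: both $[f_0,P_1]=-\psi_0$ and $[f_0,L_1]=-\psi_1$ are scalars, so $f_0$ commutes with the iterated commutators $P_2,P_3,\dots$.

The image of $\Phi$ contains $\ket\emptyset$ and is stable under $e_j=(\ad H)^je_0$. Applying $e(g)$ with a polynomial $g$ which vanishes at all addable boxes but one, we pass from $\ket\lambda$ to any $\ket{\lambda+x}$. So the $e_j$ generate $V$ from $\ket\emptyset$, and $\Phi$ is onto. In degree $n$ both spaces have dimension equal to the number of $r$-tuples of partitions of total size $n$. Hence $\Phi$ is bijective. It is unique because $\ket\emptyset$ generates $V$. $\blacksquare$

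\section{The action of $\W_{r_1,r_2,r_3}$}\label{sec:W}

\subsection{The screening charges}

\begin{prp}\label{prop:screen}
We have $S_aW_1=S_aW_3=0$ for all $a<r$.
\end{prp}
{\it Proof.} In this proof the indices $1,2$ stand for $a,a+1$. The second exponential in (\ref{eq:screen}) is the substitution
\[
b^1_{-n}\mapsto b^1_{-n}+z^{-n}/h,\qquad b^2_{-n}\mapsto b^2_{-n}-z^{-n}/h .
\]
It fixes $b^1_{-n}+b^2_{-n}$. So $S_aW_1=0$, and the terms of $W_3$ which involve other bosons are unchanged in total. Put
\[
s=\kappa_1/h=h+\ep_1,\qquad t=\kappa_2/h=h+\ep_2,\qquad \theta=\rho_1+\ep_1/2=\rho_2-\ep_2/2,
\]
so that $s\ep_1=t\ep_2=-\sigma/h$ and $\beta_{-n}=tb^2_{-n}-sb^1_{-n}$. Let $Z=\frac h2(sb^1_{-1}+tb^2_{-1})$. The substitution takes $W_3$ to $W_3+U_1z^{-1}+U_2z^{-2}+U_3z^{-3}$, where
\begin{align*}
U_1&=\tfrac h2\big((sb^1_{-1})^2-(tb^2_{-1})^2\big)+\tfrac s2\big(\rho_1+\tfrac{\ep_1}2\big)b^1_{-2}-\tfrac t2\big(\rho_2-\tfrac{\ep_2}2\big)b^2_{-2}
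=-\beta_{-1}Z-\tfrac\theta2\beta_{-2},\\
U_2&=\tfrac s2\big(s+\rho_1-\tfrac{\ep_1}2\big)b^1_{-1}+\tfrac t2\big(t-\rho_2-\tfrac{\ep_2}2\big)b^2_{-1}=Z-\tfrac\theta2\beta_{-1},\\
hU_3&=\tfrac16(s^2-t^2)+\tfrac12(s\rho_1+t\rho_2)+\tfrac12(\rho_1^2-\rho_2^2)+\tfrac1{24}(\ep_1^2-\ep_2^2)=h\theta .
\end{align*}
The last line uses $s^2-t^2=\ep_2^2-\ep_1^2$, which holds because either $\ep_1=\ep_2$ or $(s,t)=(-\ep_2,-\ep_1)$. Multiplying by the first exponential and taking the residue, we get
\[
S_aW_3=U_1+\beta_{-1}U_2+\tfrac12(\beta_{-1}^2+\beta_{-2})U_3=0.\quad\blacksquare
\]

\subsection{Proof of Theorem~\ref{thm:main}}

We let $\W_{r_1,r_2,r_3}$ act on $V$ through the isomorphism $\Phi$.

(1) By Theorem~\ref{thm:iso} and Proposition~\ref{prop:screen}, it remains to check (\ref{eq:main}) on $\F$. The formulas for $e_0$ and $f_0$ are immediate. The field of $b^a_{-2}$ is $\partial b^a(z)$, with modes $-(n+1)b^a_n$. So, up to a scalar,
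\begin{align*}
W_{3,0}={}&\sum_a\frac{\kappa_a^2}{2}\sum_{k,l>0}\big(b^a_{-k-l}b^a_kb^a_l+b^a_{-k}b^a_{-l}b^a_{k+l}\big)+\sum_a(\kappa_ab^a_0-\rho_a)\,\kappa_a\sum_{l>0}b^a_{-l}b^a_l\\
&-\frac\sigma2\sum_{a<a'}\sum_{l>0}l\big(b^{a'}_{-l}b^a_l-b^a_{-l}b^{a'}_l\big).
\end{align*}
Here $\kappa_ab^a_0-\rho_a=\mu_a-\ep_a/2$. Subtracting $\frac\sigma2\sum_{l>0}lW_{1,-l}W_{1,l}$ and using $\sigma=-\kappa_a\ep_a$, we obtain (\ref{eq:H}). The scalar is $\gamma$, since $H$ kills $1$.

(2) The affine Yangian \cite{T}, in the conventions of \cite[\S~7.1]{RSYZ}, is defined by the relations
\begin{gather*}
[\psi_i,\psi_j]=0,\qquad [e_i,f_j]=\psi_{i+j},\\
\psi(z)e(g)=e(g\phi_z)\psi(z),\qquad f(g)\psi(z)=\psi(z)f(g\phi_z),\\
e\Big\langle(z_1^iz_2^j+z_1^jz_2^i)\prod_k(z_1-z_2+\hbar_k)\Big\rangle=0,\qquad \mathrm{Sym}_{i,j,k}\,[e_i,[e_j,e_{k+1}]]=0,
\end{gather*}
together with the last two relations for the $f_j$, with products reversed. Here $g$ is a polynomial and $\phi_z$ is expanded in $z^{-1}$.

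The first two lines follow from (\ref{eq:ef}) and Corollary~\ref{cor:ef}. For the third we use Lemma~\ref{lem:shuffle}. The symbol of the quadratic relation is the symmetrization of an antisymmetric function, so it vanishes. The symbol of the cubic relation is a symmetric polynomial times the symbol of $[e_0,[e_0,e_1]]=-[P_1,P_2]$, which vanishes by the proof of Proposition~\ref{prop:HV}. Since $F$ satisfies (\ref{eq:exch}), Lemma~\ref{lem:rigid} shows that one diagonal matrix conjugates the transposes of the $f_j$ to the $e_j$. This gives the relations for the $f_j$.

Next, $e_j=(\ad H)^je_0$, $f_j=(-\ad H)^jf_0$ and $\psi_j=[e_j,f_0]$. By (\ref{eq:log}), the coefficient of $z^{-l-3}$ in $\log\psi(z)$ is a nonzero multiple of the $l$-th power sum of the Chern roots, plus a combination of lower power sums and a scalar. So all power sums are polynomials in the $\psi_j$. This proves (2).

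Finally, a $\W_{r_1,r_2,r_3}$-submodule of $V$ is stable under the operators (\ref{eq:main}), hence under the characteristic classes of $\calV$. These separate the vectors $\ket\lambda$, so the submodule is spanned by some of them. All $E(\lambda,x)$ and $F(\lambda,x)$ are nonzero, so the submodule is $0$ or $V$. $\blacksquare$

\appendix

\section{The proof of Lemma~\ref{lem:sign}}\label{app}

Choose coordinates $(u,v,t)$ on $X'$, with $v,t\in\C^m$, such that $Y=\{t=0\}$ and $\pi(u,v)=u$. The function $w'-w(u)$ vanishes on $Y$, so
\[
w'=w(u)+\sum_{i=1}^m s_it_i
\]
for some holomorphic functions $s_i$. They vanish at the base point because it is critical. The matrix $\partial s/\partial v$ is invertible there, for otherwise the Hessian of $w'$ would be degenerate. So $(u,s,t)$ are coordinates. By the Thom--Sebastiani isomorphism we may drop $u$, and assume that $X$ is a point, $X'=\C^{2m}$ and $w'=s\cdot t$.

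The stalk of $\varphi_{w'}\C$ is $H^*(\C^{2m},\{\mathrm{Re}\,s\cdot t<0\})$. It restricts isomorphically to $H^*(\Gamma,\Gamma\setminus0)$, where $\Gamma=\{t_i=-s_i^*\}$ is a maximal negative subspace of $\mathrm{Re}\,s\cdot t$, and ${}^*$ is complex conjugation. The classes of the subspaces $\{s=0\}$ and $\{t=0\}$ restrict to the pullbacks of the class of the origin under $s:\Gamma\to\C^m$ and $t:\Gamma\to\C^m$. The map $s\mapsto-s^*$ has degree $(-1)^m$. Hence
\[
\eta_*\pi^*1=[t=0]=(-1)^m[s=0].
\]
The subspace $\{s=0\}$ meets $Y$ transversally at the origin, so $\pi_*\eta^*[s=0]=1$. $\blacksquare$

\end{document}
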